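\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\dens}{\operatorname{dens}}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Konieczny: if $\cA$ is a weakly mixing
set and $p\in\ZZ[x]$ is non-constant, then almost every $N$ is a sum $n_1+n_2$
with $m,\ m+p(n_1),\ m+p(n_2)\in\cA$ for some $m$, and there are only finitely
many exceptions when $\deg p$ is odd. One entropy inequality lowers the degree
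of all the polynomials involved at once, so that neither PET induction nor
characteristic factors are needed. We also show that in every even degree there
can be infinitely many exceptions.
\end{abstract}

\title[Polynomial equations in weakly mixing sets]{Polynomial equations in
weakly mixing sets:\\ a proof by entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Which patterns a set of integers must contain depends both on its size and on
how random it is. Positive density already forces long arithmetic progressions,
by Szemer\'edi's theorem \cite{Szemeredi}, and their polynomial analogues with
zero constant terms, by the theorem of Bergelson and Leibman \cite{BL}. Further
patterns appear in \emph{weakly mixing} sets, that is, sets of positive density
whose indicator sequence has the statistics of a weakly mixing process. These
sets go back to Furstenberg, and linear and polynomial equations in them were
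studied by Fish \cite{Fish1}, \cite{Fish2}. Our subject is the main result
of~\cite{Konieczny}.

\begin{theorem}[{Konieczny \cite[Theorem 1.6]{Konieczny}}]\label{thm:main}
Fix a weakly mixing set $\cA\subset\NN$ and a non-constant $p\in\ZZ[x]$. Call
$N\in\NN$ \emph{exceptional} if there are no $n_1,n_2,m\in\NN$ with
\[
 n_1+n_2=N,\qquad m,\ m+p(n_1),\ m+p(n_2)\in\cA .
\]
Then the set of exceptional $N$ has density $0$, and it is finite if $\deg p$
is odd.
\end{theorem}

The original proof consists of two separate arguments. For odd degree, it runs
Bergelson's PET induction \cite{Bergelson} uniformly in a parameter. This
involves a uniform van der Corput lemma, a transfinite induction on
characteristic vectors, and a case analysis of how leading terms change at each
step. For even degree, it passes to a F\o{}lner sequence in $\ZZ^3$ and applies
Leibman's theorem \cite{Leibman} that the Host--Kra factors are characteristic
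for polynomial averages in several variables.

We use none of these tools. Both cases will follow from one statement, proved
by ordinary induction on the degree. For $d\geq1$, call a family
$q_0,\dots,q_r\in\ZZ[x,y]$ \emph{$d$-separated} if
\[
 q_j(x,y)=a_jx^d+(\text{terms of degree less than $d$ in $x$}),
\]
where $a_0,\dots,a_r$ are distinct integers, one of which may be $0$.

\begin{theorem}\label{thm:ergodic}
Let $(X,\mu,T)$ be an invertible weakly mixing system, and let $q_0,\dots,q_r$
be $d$-separated. Then, for all measurable $E_0,\dots,E_r\subset X$,
\begin{equation}\label{eq:average}
 \EE_{n\leq N}\mu\Big(\bigcap_{j=0}^rT^{-q_j(n,N)}E_j\Big)
 \xrightarrow[N\to\infty]{}\prod_{j=0}^r\mu(E_j).
\end{equation}
\end{theorem}

Here $\EE_{n\leq N}$ stands for $\frac1N\sum_{n=1}^N$. The statement is a
special case of the uniform ergodic theorem in \cite{Konieczny}; we shall prove
it from scratch.

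\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:ergodic}]
As recalled in Section \ref{sec:definitions}, there are an invertible weakly
mixing system $(X,\mu,T)$ and a set $E$ with $\mu(E)>0$ such that
\begin{equation}\label{eq:correspondence}
 \dens\{m\in\cA: m+u,\ m+v\in\cA\}=\mu(E\cap T^{-u}E\cap T^{-v}E)
 \qquad(u,v\in\ZZ).
\end{equation}
Let $ax^d$ be the leading term of $p$. If $d$ is odd, then the family
$0,\ p(x),\ p(y-x)$ is $d$-separated, with coefficients $0,a,-a$. Hence
\[
 \EE_{n\leq N}\mu\big(E\cap T^{-p(n)}E\cap T^{-p(N-n)}E\big)
 \longrightarrow\mu(E)^3>0 .
\]
The term $n=N$ contributes at most $1/N$. So for every large $N$ some term with
$n<N$ is positive, and $N$ is not exceptional by \eqref{eq:correspondence}.

For arbitrary $d$ we only need the family $0,\ p(x)$. By Theorem
\ref{thm:ergodic}, we can fix $n_1\in\NN$ such that $F=E\cap T^{-p(n_1)}E$ has
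positive measure. Put $c_n=\mu(F\cap T^{-p(n)}E)$ and $c=\mu(F)\mu(E)>0$.
Applying the theorem to $F,E$, and then to $F\times F,\ E\times E$ in the
weakly mixing system $T\times T$, we get $\EE_{n\leq N}c_n\to c$ and
$\EE_{n\leq N}c_n^2\to c^2$. Thus $\EE_{n\leq N}(c_n-c)^2\to0$, and $c_n>0$ for
all $n$ in a set of density $1$. For each such $n$, the number $n_1+n$ is not
exceptional by \eqref{eq:correspondence}.
\end{proof}

\begin{remark}
In \cite[Remark 1.9]{Konieczny}, the belief is expressed that the exceptional
set is finite for even $\deg p$ as well. This fails already for $p(x)=x^2$; see
Proposition \ref{prop:even}.
\end{remark}

Section \ref{sec:definitions} lists the standard facts we rely on. In Section
\ref{sec:limit} we restate Theorem \ref{thm:ergodic} as the independence of
certain random variables and settle the linear case. Section
\ref{sec:induction} contains the inductive step, which completes the proof.
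Section \ref{sec:end}, on which nothing else depends, gives the example in even
degree.

Several of the ideas are borrowed. The limiting process of Section
\ref{sec:limit} is a variant of Furstenberg's self-joining \cite{Furstenberg}
and of its polynomial version due to Huang, Shao and Ye \cite{HSY}. The linear
case is Ryzhikov's proof of Furstenberg's multiple weak mixing theorem, as
presented in \cite[Section 2.1]{delaRue}. The principle that a few symbols
cannot carry information about each of many independent ones is familiar from
coding theory, for instance from Katz and Trevisan \cite{KT}, and we apply it
along Hales--Jewett combinatorial lines. For colouring problems, PET induction
was circumvented by Shelah \cite{Shelah}. To our knowledge, the reduction of
the degree in Section \ref{sec:induction} is new.

\section{Definitions and standard facts}\label{sec:definitions}

We write $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$ and $[N]=\{1,\dots,N\}$. The
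density of $\cA\subset\NN$ is $\dens\cA=\lim_{N}\EE_{n\leq N}1_\cA(n)$, when
the limit exists.

A \emph{system} $(X,\mu,T)$ is a probability space with a measure preserving
map. It is \emph{weakly mixing} if
$\EE_{n\leq N}|\mu(E\cap T^{-n}F)-\mu(E)\mu(F)|\to0$ for all measurable $E,F$;
it is enough to check this on a generating algebra. Weak mixing implies
ergodicity, and is inherited by factors, non-zero powers and finite products
(see \cite[Chapter 2]{EW}).

\begin{definition}
A set $\cA\subset\NN$ of positive density is \emph{weakly mixing} if $1_\cA$ is
generic for a weakly mixing shift-invariant probability measure $\mu$ on
$\{0,1\}^{\NN_0}$. Genericity means that every finite word occurs in $1_\cA$
with frequency equal to the measure of its cylinder.
\end{definition}

Such a measure extends uniquely to a measure $\mu$ on $X=\{0,1\}^\ZZ$ invariant
under the shift $(T\omega)(k)=\omega(k+1)$. Testing on cylinders shows that the
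extension is weakly mixing. For $E=\{\omega:\omega(0)=1\}$, genericity gives
$\mu(E)=\dens\cA>0$ and \eqref{eq:correspondence}. Negative $u,v$ are covered,
since both density and $\mu$ are translation invariant.

We write $H$ for the Shannon entropy of random variables with finitely many
values (see \cite[Chapter 2]{CT}). It is at most the logarithm of the number of
values, and it is additive over independent variables. The chain rule gives
\begin{equation}\label{eq:chain}
 H(\xi_1,\dots,\xi_k)\leq H(\zeta)+\sum_{i=1}^kH(\xi_i\mid\zeta).
\end{equation}
Finally, $H(\xi\mid\zeta,\zeta')\leq H(\xi\mid\zeta)\leq H(\xi)$, and the last
inequality is strict unless $\xi$ and $\zeta$ are independent.

\section{Limiting process}\label{sec:limit}

We begin the proof of Theorem \ref{thm:ergodic}. Coding each point by its
itinerary through the finite partition generated by $E_0,\dots,E_r$, we may
assume that $X=\Sigma^\ZZ$ for a finite alphabet $\Sigma$, that $T$ is the
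shift, and that each $E_j$ depends only on the coordinate $\omega(0)$.

Given $N$, choose $\omega\in X$ with law $\mu$ and, independently, $n\in[N]$
uniformly. Then $(T^{q(n,N)}\omega)_{q\in\ZZ[x,y]}$ is a random point of the
compact metrizable space $X^{\ZZ[x,y]}$. Hence every sequence of $N$ tending to
infinity has a subsequence along which this point converges in law. Let
$(\omega_q)_q$ be any such limit, and write $\sigma^hq(x,y)=q(x+h,y)$. Then:
\begin{enumerate}
\item[(i)] each $\omega_q$ has law $\mu$, and $\omega_{q+k}=T^k\omega_q$ almost
surely for $k\in\ZZ$;
\item[(ii)] for all $s\in\ZZ[x,y]$ and $h\in\NN$, the process
$(\omega_{s+\sigma^hq})_q$ has the same law as $(\omega_q)_q$.
\end{enumerate}
Indeed, (i) holds for each $N$, and it passes to the limit because $T$ is a
homeomorphism. The substitution in (ii) amounts to replacing the pair
$(\omega,n)$ by $(T^{s(n,N)}\omega,\,n+h)$, which changes its law by at most
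$h/N$ in total variation.

The sets $E_j$ are clopen, so along our subsequence the left side of
\eqref{eq:average} tends to $\PP(\omega_{q_j}\in E_j\text{ for all }j)$. Put
$\xi_q=\omega_q(0)\in\Sigma$. Theorem \ref{thm:ergodic} is now reduced to the
following statement.

\begin{proposition}\label{prop:independent}
For every $d\geq1$ and every $d$-separated family $q_0,\dots,q_r$, of any size,
the variables $\xi_{q_0},\dots,\xi_{q_r}$ are independent.
\end{proposition}

By (ii) we may subtract $q_0$ from the whole family, so in the proof we can
always take $q_0=0$. The coefficients $a_1,\dots,a_r$ are then non-zero.

\begin{proof}[Proof of Proposition \ref{prop:independent}, linear case]
Let $d=1$. We show by induction on $r$ that even
$\omega_{q_0},\dots,\omega_{q_r}$ are independent, the case $r=0$ being
trivial. By the inductive hypothesis, $Z=(\omega_{q_1},\dots,\omega_{q_r})$ has
law $\mu^r$, which is ergodic for $R=T^{a_1}\times\dots\times T^{a_r}$ by weak
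mixing. Since $q_0=0$ and $\sigma^hq_j=q_j+a_jh$, properties (i) and (ii) give
\[
 \PP(\omega_0\in E,\ Z\in F)=\PP(\omega_0\in E,\ R^hZ\in F)
\]
for all Borel sets $E\subset X$, $F\subset X^r$ and all $h\in\NN$. Average over
$h\leq L$ and let $L\to\infty$. By the ergodic theorem,
$\EE_{h\leq L}1_F(R^hZ)\to\mu^r(F)$ in $L^1$, so the left side equals
$\mu(E)\mu^r(F)$.
\end{proof}

\section{Induction on the degree}\label{sec:induction}

The idea is easiest to see when $r=2$. We place a variable on each of the
$K2^{K-1}$ edges of the cube $\{1,2\}^K$, and two variables on each of its
$2^K$ vertices. This is done so that every edge variable, together with one
variable from each endpoint, is a copy of $(\xi_{q_0},\xi_{q_1},\xi_{q_2})$.
The edge variables come from polynomials of degree $d-1$, and are therefore
independent. As edges far outnumber vertices, the vertices can hold almost no
information about a typical edge.

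\begin{proof}[Proof of Proposition \ref{prop:independent}, general case]
Let $d\geq2$ and $r\geq1$, and assume the proposition for all $(d-1)$-separated
families. It suffices to show that each $\xi_{q_j}$ is independent of the tuple
formed by the others, and by symmetry we may take $j=0$. Thus, with $q_0=0$, we
need to prove that
\[
 \eta:=H(\xi_0\mid\xi_{q_1},\dots,\xi_{q_r})\geq H(\xi_0).
\]

Fix $K\in\NN$ and an integer $B>\max_{j,k}|a_j-a_k|$, and put $h_i=B^i$. To
each word $w\in\{0,1,\dots,r\}^K$ attach the polynomial
\[
 Q_w=\sum_{i=1}^K\big(\sigma^{h_i}q_{w_i}-q_{w_i}\big)
 =d\Big(\sum_{i=1}^Ka_{w_i}B^i\Big)x^{d-1}
 +(\text{terms of lower degree in $x$}).
\]
If two words first differ in position $l$, then their sums $\sum_ia_{w_i}B^i$
differ modulo $B^{l+1}$. So the family $(Q_w)_w$ is $(d-1)$-separated, and the
variables $\xi_{Q_w}$ are independent.

Let $W$ be the set of words in which the letter $0$ occurs exactly once, and let
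\[
 \zeta=\big(\xi_{Q_v+q_j}\big)_{v\in[r]^K,\ j\in[r]} .
\]
Then $|W|=Kr^{K-1}$, while $\zeta$ has only $r^{K+1}$ entries. Take $w\in W$,
say with $w_i=0$. If $v\in[r]^K$ is obtained by changing this letter to
$j\in[r]$, then
\[
 Q_w+\sigma^{h_i}q_j=Q_v+q_j .
\]
Hence the last $r$ entries of the tuple
\[
 \big(\xi_{Q_w},\ \xi_{Q_w+\sigma^{h_i}q_1},\ \dots,\
 \xi_{Q_w+\sigma^{h_i}q_r}\big)
\]
are entries of $\zeta$. By (ii), this tuple has the same law as
$(\xi_0,\xi_{q_1},\dots,\xi_{q_r})$. It follows that $H(\xi_{Q_w})=H(\xi_0)$
and $H(\xi_{Q_w}\mid\zeta)\leq\eta$. Using independence and then
\eqref{eq:chain}, we obtain
\[
 |W|\,H(\xi_0)=H\big((\xi_{Q_w})_{w\in W}\big)
 \leq r^{K+1}\log|\Sigma|+|W|\,\eta .
\]
Therefore $H(\xi_0)\leq\eta+r^2\log|\Sigma|/K$. Since $\eta$ does not depend on
$K$, letting $K\to\infty$ gives the claim.
\end{proof}

Theorems \ref{thm:ergodic} and \ref{thm:main} are now proved.

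\section{Concluding remarks}\label{sec:end}

The parity of $\deg p$ was used only to make $0,\ p(x),\ p(y-x)$ separated. We
finish by showing that this hypothesis cannot be dropped from the last
assertion of Theorem \ref{thm:main}. The construction follows a known method of
producing non-recurrence from Gaussian systems; see for example Grivaux
\cite{Grivaux}. We use the classical fact that for every symmetric atomless
probability measure $\nu$ on $\RR/\ZZ$, the centred real stationary Gaussian
process $(G_m)_{m\in\ZZ}$ with
$\operatorname{Cov}(G_0,G_t)=\int\cos(2\pi t\alpha)\,d\nu(\alpha)$ is weakly
mixing \cite[Chapter 14]{CFS}.

\begin{proposition}\label{prop:even}
Let $p(x)=x^d$ with $d\geq2$ even. Then there is a weakly mixing set $\cA$ for
which infinitely many $N$ are exceptional.
\end{proposition}

\begin{proof}
Let $N_1$ be a large odd integer and $N_{j+1}=N_j^{2d}$. Let $D_j$ be the set
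of odd multiples of $N_j$ in $[-N_j^d,N_j^d]$, and $D=\bigcup_jD_j$. If
$n_1,n_2\in\NN$ have sum $N_j$, then $n_1^d-n_2^d\in D_j$, because $d$ is even
and $n_1,n_2$ have opposite parity. So it is enough to find a weakly mixing set
with no two elements differing by a member of $D$.

Let $\nu$ be the law of $\alpha=\frac12+\sum_j\varepsilon_j/N_j \bmod 1$, where
the $\varepsilon_j=\pm1$ are independent fair signs. It is symmetric, and it is
atomless because $\alpha$ determines the signs. Let $(G_m)$ be the associated
Gaussian process. If $t\in D_j$, then $t$ is odd and divisible by
$N_1,\dots,N_j$, so modulo $1$ the number $t\alpha$ lies within
$2N_j^d/N_{j+1}=2N_j^{-d}$ of $\frac12$. By Chebyshev's inequality,
\[
 \PP(G_0>1,\ G_t>1)\leq\tfrac14\operatorname{Var}(G_0+G_t)
 =\int\cos^2(\pi t\alpha)\,d\nu(\alpha)\leq4\pi^2N_j^{-2d}.
\]
As $|D_j|\leq N_j^d$, the sum of these probabilities over $t\in D$ is at most
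$4\pi^2\sum_jN_j^{-d}$. For large $N_1$ this is less than the absolute constant
$\PP(G_0>1)$. Consequently, the events
\[
 U_m=\{G_m>1,\text{ and }G_{m+t}\leq1\text{ for all }t\in D\}
\]
have positive probability. The process $(1_{U_m})_m$ is a factor of $(G_m)_m$,
so it is weakly mixing, and by the pointwise ergodic theorem almost every
realisation is generic for its law. Hence $\cA=\{m\in\NN:U_m\text{ occurs}\}$
is almost surely a weakly mixing set. For $t\in D$ the events $U_m$ and
$U_{m+t}$ are disjoint, so no two elements of $\cA$ differ by $t$.
\end{proof}

\end{document}
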